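\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{5mm}}%
  \item {\it Proof.} }{\hfill$\lozenge$\end{list}\medskip}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\cc{\operatorname{cc}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cZ{\mathcal{Z}}
\newcommand{\EP}{Erd\H{o}s-P\'osa}

\begin{document}
\title{A short proof of the \EP\ property of minor-models with prescribed vertex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a non-empty planar graph. Kwon and Marx showed that the minor-models of $H$ meeting at least $\ell$ of arbitrarily many prescribed vertex sets have the \EP\ property exactly when $H$ has at least $\ell-1$ connected components.
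We give a short proof of this theorem.
All large grid minors are enclosed at once in disjoint sets with small neighborhoods, and contracting these sets leaves a graph of bounded tree-width.
This replaces the irrelevant vertex arguments and the induction of the original proof.
The resulting bound is polynomial jointly in $\ell$, the size of $H$, and the number of models to be packed.
\end{abstract}

\section{Introduction}

A family of subgraphs has the \emph{\EP\ property} if, whenever it has no $k$ pairwise vertex-disjoint members, all its members can be met by a vertex set whose size is bounded in terms of $k$.
The name comes from the theorem of Erd\H{o}s and P\'osa~\cite{EP} on cycles; many further examples are collected in~\cite{RT}.
Two classical ones are the minor-models of a fixed planar graph, due to Robertson and Seymour~\cite{RS}, and the paths between distinct members of a family $\cS$ of vertex sets, due to Mader~\cite{Mader}.
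In Mader's theorem the bound does not depend on the size of $\cS$.

Kwon and Marx~\cite{KM} found a common extension of these two examples.
An \emph{$H$-model} in a graph $G$ is a subgraph formed by pairwise vertex-disjoint non-empty connected subgraphs, one for each vertex of $H$, and, for each edge of $H$, one edge joining the two corresponding subgraphs.
The vertex sets of these subgraphs are the \emph{branch sets}. A model need not be minimal.
A \emph{rooted graph} is a pair $(G,\cZ)$, where $\cZ=(Z_i:i\in I)$ is a finite family of subsets of $V(G)$, which may overlap or coincide.
An \emph{$(H,\cZ,\ell)$-model} is an $H$-model that meets $Z_i$ for at least $\ell$ indices $i$, and an \emph{$(H,\cZ,\ell)$-deletion set} is a vertex set meeting every such model.
We write $\cc(H)$ for the number of connected components of $H$.

\begin{theorem}[Kwon and Marx~\cite{KM}]\label{thm:main}
Let $\ell$ be a positive integer and let $H$ be a non-empty planar graph.
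If $\cc(H)\ge \ell-1$, then there is a function $f_{H,\ell}$ such that, for every positive integer $k$, every rooted graph $(G,\cZ)$ has $k$ pairwise vertex-disjoint $(H,\cZ,\ell)$-models or an $(H,\cZ,\ell)$-deletion set of size at most $f_{H,\ell}(k)$.
If $\cc(H)\le \ell-2$, then there is no such function.
\end{theorem}

In this paper, we give a short proof of Theorem~\ref{thm:main}.
With $h=\abs{V(H)}$, $c=\cc(H)$, and $\kappa$ the function of the Grid Minor Theorem, we obtain
\begin{equation}\label{eq:bound}
f_{H,\ell}(k)=2k\ell^4\bigl(\ell+2c^2(k-1)\,\kappa(84hk^2\ell^6)\bigr).
\end{equation}
Since $\kappa$ can be taken to be a polynomial~\cite{CT}, this is polynomial in $h$, $k$, and $\ell$ together. The bound in~\cite{KM} grows factorially with $\ell$.

The proof in~\cite{KM} deals with one grid minor at a time.
It introduces auxiliary \emph{pure} models, proves two irrelevant vertex statements for them, runs an induction on $\ell+\cc(H)$, and then repeats its case analysis for ordinary models.
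We need none of these steps, and we rely on the same outside tools: the Grid Minor Theorem, Menger's theorem, and a Helly-type theorem for trees.

In Section~\ref{sec:contract}, we enclose all large grid minors in pairwise disjoint \emph{tight} sets. These have small neighborhoods, and contracting them leaves a graph of bounded tree-width.
In Section~\ref{sec:kits}, we show that a tight set contains $k$ disjoint \emph{kits}, which are supplies of spare components for models.
In Section~\ref{sec:total}, we observe that the kits of at most $\ell$ tight sets can stand in for all components of a model that lie inside tight sets.
The other components are then packed or covered in the contracted graph.
Section~\ref{sec:examples} treats the case $\cc(H)\le\ell-2$.

Several ideas are borrowed.
Section~\ref{sec:kits} is a streamlined form of the rooted grid argument in~\cite[Section~3]{KM}, which extends a theorem of Marx, Seymour, and Wollan~\cite{MSW} for one prescribed set.
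From~\cite{KM} we take the variant of Menger's theorem, its use before and after deleting a subgrid, and the nested connections below the subgrids.
The inequality defining admissible sets is modeled on the separations used there, and the example in Section~\ref{sec:examples} is theirs.
The uncrossing in Section~\ref{sec:contract} is the standard posimodularity argument for vertex cuts.
Everything we use from~\cite{KM} is proved here.

We remark that cutting off parts with small neighborhoods to reach bounded tree-width is also the idea behind torso tree-width; see~\cite{DHMMRS} for a survey.
Hodor, La, Micek, and Rambaud~\cite{HLMR} used it to obtain the \EP\ property for models of connected plane graphs rooted on the outer face, with one prescribed set.
Protopapas, Thilikos, and Wiederrecht~\cite{PTW1} studied a version with a bounded number of sets, and they characterized the colorful minors having the \EP\ property~\cite{PTW2}.
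In that setting the pattern specifies which sets each branch set must meet, whereas Theorem~\ref{thm:main} allows any $\ell$ out of unboundedly many.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[k]=\{1,\ldots,k\}$.
In a rooted graph, we call the indices $i\in I$ \emph{colors}, and a vertex set or subgraph \emph{has color $i$} if it meets $Z_i$.
The colors of a family of sets are those of its union.
A vertex set is \emph{connected} if it induces a non-empty connected subgraph, and we identify a component of an induced subgraph with its vertex set.
For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$.
We often use that a connected set which meets $A$ and avoids $N(A)$ is contained in $A$.

\paragraph{Rich sets.}
The components of an $H$-model correspond to the components of $H$.
A connected set $A$ is \emph{rich} if $G[A]$ contains an $H$-model.

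\begin{lemma}\label{lem:rich}
If $A$ is rich and $H'$ is the union of one or more components of $H$, then $A$ is the vertex set of an $H'$-model.
\end{lemma}
\begin{proof}
Take an $H'$-model in $G[A]$. While it misses a vertex of $A$, some such vertex has a neighbor in a branch set, and we add it to that branch set.
\end{proof}

\paragraph{Grid models.}
Let $\cG_n$ be the $(n\times n)$-grid.

\begin{theorem}[Grid Minor Theorem~\cite{RS}]\label{thm:grid}
There is a function $\kappa$ such that, for every $n\ge1$, each graph without a $\cG_n$-model has tree-width less than $\kappa(n)$.
\end{theorem}

Every planar graph with $h\ge 1$ vertices has a model in $\cG_{14h}$~\cite{RST}.

A \emph{row} of a $\cG_n$-model $\Gamma$ is the union of the branch sets along a row of $\cG_n$, and \emph{columns} are defined likewise.
Rows and columns are connected, and each row meets each column.
If $\abs{X}<n$, then some row and some column avoid $X$.
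Hence all rows and columns avoiding $X$ lie in one component of $G-X$, which we denote by $\Gamma(X)$.

\paragraph{Bounded tree-width.}
We use Alon's quantitative form of a theorem of Gy\'arf\'as and Lehel~\cite{GL}.

\begin{theorem}[Alon~\cite{Alon}]\label{thm:alon}
Let $\cF$ be a family of non-empty subgraphs of a graph of tree-width less than $w$, each having at most $d$ components.
Then $\cF$ has $k$ pairwise vertex-disjoint members, or some set of at most $2d^2w(k-1)$ vertices meets every member of $\cF$.
\end{theorem}

This is immediate from Alon's bound $2d^2(k-1)$ for subgraphs of a tree: replace each member of $\cF$ by the set of nodes of a tree-decomposition whose bags it meets.

\section{Contracting to bounded tree-width}\label{sec:contract}

In Sections~\ref{sec:contract}--\ref{sec:total}, we fix positive integers $k$ and $\ell$, a planar graph $H$ with $h\ge 1$ vertices, and a rooted graph $(G,\cZ)$. Let
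\[
g:=14h,\qquad m:=k\ell^2,\qquad b:=2m\ell,\qquad s:=b\ell,\qquad n:=3smg.
\]
Note that $m<b\le s$ and $n\ge 2s+g+k$.

For $D\subseteq V(G)$, let $\rho(D)$ be the minimum of $\ell$ and the number of colors of $D$.
We say that $D$ is \emph{admissible} if
\[\abs{N(D)}\le b\,(\ell-\rho(D)).\]
Thus $V(G)$ is admissible, and every admissible set has at most $s$ neighbors.
We say that $D$ \emph{holds} a $\cG_n$-model $\Gamma$ if it contains a row of $\Gamma$.
In that case,
\begin{equation}\label{eq:hold}
\Gamma(X)\subseteq D\quad\text{whenever } N(D)\subseteq X \text{ and } \abs{X}<n,
\end{equation}
because $\Gamma(N(D))$ contains that row, avoids $N(D)$, and contains $\Gamma(X)$.
An inclusion-wise minimal admissible set holding $\Gamma$ is \emph{tight for $\Gamma$}. A set is \emph{tight} if it is tight for some $\cG_n$-model.

The goal of this section is the following.

\begin{proposition}\label{prop:contract}
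There is a family $\cD$ of pairwise disjoint tight sets such that contracting each of them to a vertex turns $G$ into a graph $G^*$ of tree-width less than $\kappa(n)$.
\end{proposition}

We first check that tight sets are connected, and that deleting few vertices cannot cut their colors off from the grid.

\begin{lemma}\label{lem:tight}
Let $D$ be tight for $\Gamma$. Then $D$ is connected.
Moreover, for every $Y\subseteq D$ with $\abs{Y}<b$, the set $C:=\Gamma(N(D)\cup Y)$ is a component of $G[D]-Y$ with $\rho(C)=\rho(D)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:hold}, we have $C\subseteq D$, so $C$ is a component of $G[D]-Y$.
It holds $\Gamma$, and $N(C)\subseteq N(D)\cup Y$.
For $Y=\emptyset$, this makes $C$ admissible, so $D=C$ is connected.
For general $Y$, if $\rho(C)<\rho(D)$, then
\[\abs{N(C)}<b\,(\ell-\rho(D))+b\le b\,(\ell-\rho(C)),\]
contrary to the minimality of $D$.
\end{proof}

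\begin{proof}[Proof of Proposition~\ref{prop:contract}]
Start with the family of all admissible sets. Examine each of them once, in order of non-increasing size, and discard it if every $\cG_n$-model it holds is held by another set still in the family.
Let $\cD$ be the final family.
Every $\cG_n$-model is held by $V(G)$ at the start, and hence by a member of $\cD$ at the end.

When a set $D\in\cD$ was examined, all other members of $\cD$ and all smaller admissible sets were still present.
So $D$ holds a $\cG_n$-model $\Gamma_D$ that none of these sets holds.
In particular, $D$ is tight for $\Gamma_D$.

Suppose that two distinct members $D$ and $D'$ of $\cD$ intersect.
By symmetry, we may assume $\abs{N(D')\cap D}\le\abs{N(D)\cap D'}$.
Consider the proper subset $A:=D\setminus(D'\cup N(D'))$ of $D$.
A vertex of $N(A)$ is not in $D'$, and it lies in $N(D)$ or in $N(D')\cap D$. Therefore
\[\abs{N(A)}\le\abs{N(D)\setminus D'}+\abs{N(D')\cap D}\le\abs{N(D)},\]
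and $A$ is admissible.
Since $2s<n$, some row of $\Gamma_D$ avoids $N(D)\cup N(D')$, and it lies in $D$ by~\eqref{eq:hold}.
Being connected and disjoint from $N(D')$, it lies in $D'$ or in $A$.
Either way, this contradicts the choice of $\Gamma_D$.

Thus the members of $\cD$ are disjoint, and they are connected by Lemma~\ref{lem:tight}, so $G^*$ is well defined.
A $\cG_n$-model in $G^*$ would lift to a $\cG_n$-model in $G$ in which each member of $\cD$ meets at most one branch set.
No member of $\cD$ could hold this model.
So $G^*$ has no $\cG_n$-model, and Theorem~\ref{thm:grid} applies.
\end{proof}

\section{Finding kits in a tight set}\label{sec:kits}

For $j\ge0$, a \emph{$j$-kit} is a non-empty family of pairwise disjoint rich sets that has at least $j$ colors and, if $j\ge2$, has a member with at least two colors.
Kits are \emph{disjoint} if their unions are disjoint. We prove the following.

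\begin{proposition}\label{prop:kits}
Every tight set $D$ contains $k$ pairwise disjoint $\rho(D)$-kits.
\end{proposition}

We need a variant of Menger's theorem; compare~\cite[Proposition~3.2]{KM}.
A \emph{labeled path} is a path together with a color of its first vertex, called its \emph{label}.

\begin{lemma}\label{lem:menger}
Let $G'$ be an induced subgraph of $G$, let $T\subseteq V(G')$, and let $p\ge1$ and $j\ge0$ be integers.
Suppose that for every $Y\subseteq V(G')$ with $\abs{Y}<pj$, some component of $G'-Y$ meets $T$ and has at least $j$ colors.
Then $G'$ contains $pj$ pairwise disjoint labeled paths ending in $T$, with no label used more than $p$ times.
\end{lemma}
\begin{proof}
For each color $i$, add a set $W_i$ of $p$ new vertices, each adjacent to all of $Z_i\cap V(G')$, and let $W:=\bigcup_i W_i$.
A set $S$ of fewer than $pj$ vertices contains fewer than $j$ of the sets $W_i$.
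Hence the component given by the hypothesis for $Y=S\setminus W$ has a neighbor in $W\setminus S$, and $S$ does not separate $W$ from $T$.
By Menger's theorem, there are $pj$ disjoint paths from $W$ to $T$, each meeting $W$ only in its first vertex.
Delete that vertex, and use the label $i$ if it was in $W_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kits}]
Let $D$ be tight for $\Gamma$, and let $j:=\rho(D)$.
Call a column of $\Gamma$ \emph{inner} if it avoids $N(D)$.
All but at most $s$ columns are inner, and inner columns lie in $D$ by~\eqref{eq:hold}.
We first link the colors to $\Gamma$ while leaving a wide strip untouched.

\begin{claim}\label{claim:first}
There is a family $\cP$ of $2mj$ disjoint labeled paths in $G[D]$ that end in distinct inner columns, use no label more than $2m$ times, and avoid some $mg$ consecutive inner columns.
\end{claim}
\begin{clproof}
Let $T$ consist of one vertex from each inner column.
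For $Y\subseteq D$ with $\abs{Y}<2mj\le b$, the component $C$ in Lemma~\ref{lem:tight} has at least $j$ colors and contains an inner column, so it meets $T$.
Lemma~\ref{lem:menger} with $p=2m$ gives a family with the first two properties.
Among all families with these two properties, choose $\cP$ of minimum total length.
Its paths avoid every inner column in which none of them ends, since otherwise we could stop one of them earlier.
So at most $s+2mj\le 2s$ columns are not inner or are met by $\cP$.
Divide the $n$ columns into $3s$ groups of $mg$ consecutive columns. Some group contains no such column.
\end{clproof}

Let $B$ be the intersection of these $mg$ columns with the bottom $g+k$ rows of $\Gamma$.
Divide the top $g$ rows of $B$ into the vertex sets $Q_1,\ldots,Q_m$ of $m$ disjoint $\cG_g$-models, from left to right. Each $Q_i$ is rich.
The other $k$ rows of $B$, numbered from the top, are the \emph{spare rows}.
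Let $L_i$ be the leftmost column of $\Gamma$ that meets $Q_i$.
Then $L_i\setminus B$ is connected, meets every row above $B$, and contains a vertex $t_i$ with a neighbor in $Q_i$.

\begin{claim}\label{claim:second}
There are $k\ell j$ disjoint labeled paths in $G[D\setminus B]$ that end in $\{t_1,\ldots,t_m\}$ and use no label more than $k\ell$ times.
\end{claim}
\begin{clproof}
We verify the hypothesis of Lemma~\ref{lem:menger} with $p=k\ell$.
Let $Y\subseteq D\setminus B$ with $\abs{Y}<k\ell j\le m$.
There are at least $2s$ rows above $B$, so one of them, say $R$, avoids $N(D)\cup Y$.
By~\eqref{eq:hold}, $R$ lies in a component $C$ of $G[D\setminus B]-Y$.
Some $L_i$ avoids $Y$, and then $t_i\in C$.

For $P\in\cP$, let $P^+$ be the union of $V(P)$ and the column in which $P$ ends.
This is a connected subset of $D\setminus B$ that meets $R$.
Each vertex belongs to at most two of the sets $P^+$, so more than $2m(j-1)$ of them avoid $Y$ and hence lie in $C$.
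The corresponding paths carry at least $j$ different labels. Thus $C$ has at least $j$ colors.
\end{clproof}

For each path of Claim~\ref{claim:second}, add its vertices to the set $Q_i$ for which it ends in $t_i$, and give the enlarged set the label of the path.
We obtain $k\ell j$ disjoint labeled rich sets, which we call \emph{pieces} and order by the index $i$.
If $j=0$, then $\{Q_1\},\ldots,\{Q_k\}$ are the required kits. If $j=1$, then each piece is a kit on its own.

For $j\ge2$, we build the kits in $k$ rounds, using $j$ pieces in each.
Before round $r$, fewer than $k\ell$ pieces have been used.
So more than $k\ell(j-1)$ pieces are unused, and they carry at least $j$ labels.
Choose two unused pieces with different labels and no unused piece between them, say those containing $Q_a$ and $Q_{a'}$.
Choose $j-2$ more unused pieces so that all $j$ labels are different.
Merge the first two pieces into one rich set by adding a \emph{connector}: the branch sets met by going down $L_a$ from $Q_a$ to the $r$-th spare row, along that row to $L_{a'}$, and up to $Q_{a'}$.
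The merged set and the other $j-2$ pieces form a $j$-kit.

Connectors lie in the spare rows, so they avoid all pieces.
After round $r$, all pieces with indices between $a$ and $a'$, inclusive, have been used.
Hence the vertical parts of a later connector lie outside the range of columns from $L_a$ to $L_{a'}$, and its horizontal part lies below the $r$-th spare row.
So the connectors, and therefore the kits, are pairwise disjoint.
\end{proof}

\section{Proof of the packing and covering statement}\label{sec:total}

We now combine Propositions~\ref{prop:contract} and~\ref{prop:kits}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\cc(H)\ge\ell-1$]
Let $c:=\cc(H)$, and take $\cD$ and $G^*$ from Proposition~\ref{prop:contract}.
We choose a subfamily $\cD_0$ of $\cD$ greedily.
Unless $\cD$ is empty, start with a member having the most colors.
As long as the chosen sets have fewer than $\ell$ colors and some member of $\cD$ has a new color, add such a member.
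Then $\abs{\cD_0}\le\ell$, so $X:=\bigcup_{D\in\cD_0}N(D)$ has at most $s\ell$ vertices.

Apply Proposition~\ref{prop:kits} to every $D\in\cD_0$, and for $r\in[k]$, let $\cK_r$ consist of the members of the $r$-th kits of these sets.
The families $\cK_1,\ldots,\cK_k$ have pairwise disjoint unions, and they are non-empty unless $\cD=\emptyset$.
A $\rho(D)$-kit in $D$ has at least $\ell$ colors or all colors of $D$.
So, by the choice of $\cD_0$, the following hold for every $r$.
\begin{enumerate}
\item[(K1)] $\cK_r$ has at least $\ell$ colors, or it has every color of every member of $\cD$.
\item[(K2)] If $\ell\ge2$ and some member of $\cD$ has at least two colors, then so does some member of $\cK_r$.
\end{enumerate}

For an $(H,\cZ,\ell)$-model $F$ in $G-X$, let $F^-$ be the union of those components of $F$ that are not contained in a member of $\cD$.
If such a component meets some $D\in\cD$, then it also meets $N(D)$.
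In particular, $F^-$ avoids all members of $\cD_0$, and so it avoids all the kits.

\begin{claim}\label{claim:exchange}
For every such $F$ and every $r\in[k]$, there is an $(H,\cZ,\ell)$-model whose vertices lie in $V(F^-)\cup\bigcup\cK_r$.
\end{claim}
\begin{clproof}
If $\cD=\emptyset$, then $F^-=F$. So assume that $\cK_r\neq\emptyset$.
Let $\cA$ consist of the components of $F^-$ and the members of $\cK_r$.
Its members are pairwise disjoint, and by (K1) they have at least $\ell$ colors in total.

We can select at most $c$ members of $\cA$ that still have at least $\ell$ colors.
This is clear if $c\ge\ell$.
If $c=\ell-1$, then $\ell\ge 2$ and some component of $F$ has at least two colors.
Either this component belongs to $F^-$, or (K2) applies. So some member of $\cA$ has at least two colors, and it suffices to select it and at most $\ell-2$ others.

The selected components of $F^-$ are models of distinct components of $H$.
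As at most $c$ members were selected, we can assign distinct further components of $H$ to the selected members of $\cK_r$.
Assign all components of $H$ that are still left to one member of $\cK_r$, selected or not.
By Lemma~\ref{lem:rich}, each member of $\cK_r$ that received something is the vertex set of a model of what it received.
Together with the selected components of $F^-$, these models form an $H$-model containing all selected members of $\cA$.
\end{clproof}

If some $F^-$ is empty, then Claim~\ref{claim:exchange} for $r=1,\ldots,k$ gives $k$ disjoint $(H,\cZ,\ell)$-models.
Otherwise, the images of the graphs $F^-$ in $G^*$ are non-empty subgraphs with at most $c$ components, and we apply Theorem~\ref{thm:alon} to them.

If $k$ of the images are pairwise disjoint, then so are the corresponding graphs $F_1^-,\ldots,F_k^-$.
Applying Claim~\ref{claim:exchange} to $F_r$ and $\cK_r$ for each $r$, we obtain $k$ disjoint $(H,\cZ,\ell)$-models.

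In the remaining case, a set of at most $2c^2\kappa(n)(k-1)$ vertices of $G^*$ meets all the images.
In this set, replace each vertex that arose by contracting a set $D\in\cD$ with the at most $s$ vertices of $N(D)$.
The resulting set $S\subseteq V(G)$ meets every $F^-$.
Hence $X\cup S$ is an $(H,\cZ,\ell)$-deletion set of size at most $s\ell+2c^2s\,\kappa(n)(k-1)$.
As $s=2k\ell^4$ and $n=84hk^2\ell^6$, this is the bound~\eqref{eq:bound}.
\end{proof}

We remark that Claim~\ref{claim:exchange} also avoids a difficulty in Case~2-2 of~\cite[Section~5]{KM}.
There, a grid with a single color is cut off, and each remaining model is asserted to have $\ell-2$ components that meet $\ell-1$ of the other sets.
As stated, this can fail.
Let $\ell=3$, let $H$ consist of two isolated vertices, and let $G$ be the disjoint union of a large grid, an edge $uv$, and a vertex $w$.
Let $Z_1$ consist of $u$ and the grid, and let $Z_2=\{v\}$ and $Z_3=\{w\}$.
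Then $uv$ and $w$ form a model, but neither component meets both $Z_2$ and $Z_3$.
In Claim~\ref{claim:exchange}, a component of $F^-$ contributes all its colors, including those that the kits also have.

\section{Examples when $H$ has few components}\label{sec:examples}

The next proposition shows that $f_{H,\ell}(2)$ cannot exist when $\cc(H)\le\ell-2$, and so completes the proof of Theorem~\ref{thm:main}.
The construction follows~\cite[Section~6]{KM}.

\begin{proposition}\label{prop:negative}
Let $H$ be a non-empty planar graph with $c\le\ell-2$ components.
For every positive integer $x$, some rooted graph $(G,\cZ)$ has neither two vertex-disjoint $(H,\cZ,\ell)$-models nor an $(H,\cZ,\ell)$-deletion set of size at most $x$.
\end{proposition}
\begin{proof}
Let $g:=14\abs{V(H)}$ and $q:=\ell-c+1\ge3$.
Let $G$ be the disjoint union of $c$ copies $G_1,\ldots,G_c$ of $\cG_{q(x+1)g}$.
Divide the top row of $G_1$ into $q$ intervals $Z_1,\ldots,Z_q$ of equal size, and let $Z_{q+1},\ldots,Z_\ell$ be the top rows of $G_2,\ldots,G_c$.

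Let $X$ be a set of at most $x$ vertices.
Below each $Z_i$ lie $x+1$ disjoint strips of $g$ consecutive columns, and one of them avoids $X$.
In each copy, some row avoiding $X$ joins these strips.
So each $G_t-X$ contains a rich set with all colors of $G_t$.
By Lemma~\ref{lem:rich}, this set is the vertex set of a model of the $t$-th component of $H$.
Thus $G-X$ has an $(H,\cZ,\ell)$-model.

Every $(H,\cZ,\ell)$-model meets all $c$ copies, and so it has exactly one component in $G_1$. This component meets $Z_1$, $Z_2$, and $Z_3$.
Add to $G_1$ a vertex $z_i$ adjacent to all of $Z_i$ for each $i\in[3]$, and a vertex $z$ adjacent to $z_1,z_2,z_3$.
The resulting graph is planar.
If there were two disjoint models, then their components in $G_1$ and the four new vertices would give a $K_{3,3}$-minor in it, which is impossible.
\end{proof}

\section{Conclusion}

We have derived Theorem~\ref{thm:main} from a single application of the Helly-type theorem in a contracted graph.
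The hypothesis $\cc(H)\ge\ell-1$ enters only in Claim~\ref{claim:exchange}, where one member with two colors makes up for one missing component.
The proof depends on Lemma~\ref{lem:rich}, so it does not apply to minimal models, and it does not address the question in~\cite{KM} about cycles meeting two prescribed sets.

For ordinary models of a planar graph, deletion sets of size $O(k\log k)$ suffice~\cite{CHJR}, and the same is conjectured for connected plane graphs rooted on the outer face~\cite{DHMMRS}.
This suggests the following problem.
\begin{itemize}
\item For fixed $H$ and $\ell$ with $H$ planar and $\cc(H)\ge\ell-1$, does Theorem~\ref{thm:main} hold with $f_{H,\ell}(k)=O(k\log k)$?
\end{itemize}

\end{document}
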